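# A short proof of the central limit theorem for the matching number of a sparse random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the matching number of a sparse Erdős–Rényi graph is asymptotically normal. One argument covers every average degree, and it gives the limiting variance in closed form, both for the binomial model and for a fixed number of edges.

## 1. Introduction

Let $\nu(G)$ be the matching number of $G$. Fix $c>0$. Let $x$ be the least fixed point in $[0,1]$ of the increasing function
$$f(s)=\exp(-c\,\mathrm e^{-cs}),$$
and put $y=\mathrm e^{-cx}$. Then $y$ is also a fixed point, and $f(s)>s$ on $[0,x)$. Hence
$$x=\mathrm e^{-cy},\qquad 0<x\le y<1,\qquad c^2xy=f'(x)\le 1. \tag{1}$$
Define
$$\sigma^2=\frac{3x+y-(x+y)(x+y+cx)}4,\qquad \tau^2=\sigma^2-\frac c2x^2y^2 .$$

**Theorem.** *Let $G$ be the binomial random graph $G(n,c/n)$, or the uniformly random graph on $n$ vertices with $\lfloor cn/2\rfloor$ edges. Then*
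$$\frac{\nu(G)-\mathbb E\nu(G)}{\sqrt{\operatorname{Var}\nu(G)}}\xrightarrow{d}\mathcal N(0,1).$$
*Moreover, $\operatorname{Var}\nu(G)/n$ tends to $\sigma^2$ in the first model and to $\tau^2$ in the second, and $\sigma^2>\tau^2>0$.*

**Previous results.** Karp and Sipser [11] proved the law of large numbers for $\nu(G)$, and Aronson, Frieze and Pittel [1] asked for a central limit theorem. The case $c<1$ follows from work of Pittel [13], and Kreačić [12] proved the case $c>\mathrm e$. Glasgow, Kwan, Sah and Sawhney [7, Theorem 1.2] completed the theorem by treating $c\le\mathrm e$. I know of no other proof; see [10] for a recent account. The separate theorem of [7] on the adjacency rank is not considered here.

The proof in [7, 12] approximates the Karp–Sipser leaf-removal process by a diffusion. For $c>\mathrm e$ it needs the theorem of [1] that the remaining core has an almost perfect matching. For $c\le \mathrm e$ it needs a stability analysis at the singular end of the process, and couplings of configuration models. The variance is expressed through the solution of a system of differential equations, and [7] leaves open whether it has a more explicit form.

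**What is new.** The proof below uses none of these tools and does not distinguish between ranges of $c$. The closed formulas for the variance also appear to be new. Beyond elementary probability and calculus, we use three textbook facts:

- The ball of fixed radius around a vertex of $G(n,c/n)$ converges in law to the corresponding ball in a Poisson$(c)$ Galton–Watson tree.
- Convergence of moment generating functions near $0$ to that of a Gaussian implies convergence in law and of all moments.
- Random vectors converge in law if all their linear combinations do (Cramér–Wold).

**Method and credit.** We allow at most $n^{1/3}$ "pinned" vertices to stay unmatched at no cost. This is invisible at scale $\sqrt n$, but it makes the effect of a new edge depend, with high probability, only on the types of its two ends. We compute the joint frequencies of these types in two correlated copies of the graph. A covariance identity then gives normality and the variance together.

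Pinning is adapted from work on the rank of sparse matrices [6, 8]. The comparison with isolated vertices, and the plan of deriving a fixed-point equation and then excluding its middle solution, have precedents in [5]. Recursion (3) is a zero-temperature form of the cavity recursion for matchings; see [2]. Lemma 6 is a simple form of Chatterjee's method [4], and correlated copies are used for a similar purpose in [3]. The passage to a fixed number of edges is in the spirit of [9].

Until the last step of the proof, $G=G(n,p)$ on the vertex set $[n]$, with $p=c/n$. Convergence of random variables to constants is in probability.

## 2. Pinning

Fix a set $U$ of *pinned* vertices. For a graph $H$, let $\delta(H)$ be the least number of unpinned vertices left uncovered by a matching of $H$. Thus
$$0\le n-2\nu(G)-\delta(G)\le |U|. \tag{2}$$
The *type* of a vertex $v$ is $h_v(H)=\delta(H)-\delta(H-v)$. Either $v$ is uncovered or it is matched to a neighbour $u$. So $\delta(H)$ is the minimum of $\mathbf 1_{v\notin U}+\delta(H-v)$ and the numbers $\delta(H-v-u)$ for $u\sim v$. Subtracting $\delta(H-v)$ gives
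$$h_v(H)=\min\big(\{\mathbf 1_{v\notin U}\}\cup\{-h_u(H-v):u\sim v\}\big). \tag{3}$$
By induction, all types lie in $\{-1,0,1\}$. For $i\in\{0,1\}$ put $D_i(H)=\{v:h_v(H)\ge i\}$. Then (3) says that
$$v\in D_i(H)\iff v\text{ has no neighbour in }D_{1-i}(H-v), \tag{4}$$
except that pinned vertices never belong to $D_1(H)$.

**Lemma 1.** *Let $w\notin U$, and let the superscript $+$ refer to the pinned set $U\cup\{w\}$. If $v\ne w$ and $h_v^+(H)\neq0$, then $h_v(H)=h_v(H-w)=h_v^+(H)$.*

*Proof.* Let $\tilde H$ mean either $H$ throughout or $H-w$ throughout, where $H-w=H$ if $w$ is absent. It suffices to show
$$D_1^+(H)\subseteq D_1(\tilde H),\qquad D_0(\tilde H)\subseteq D_0^+(H).$$
We use (4) and induction on the number of vertices. If $v\in D_1^+(H)$, then $v\notin U\cup\{w\}$ and $v$ has no neighbour in $D_0^+(H-v)\supseteq D_0(\tilde H-v)$. So $v\in D_1(\tilde H)$. If $v\in D_0(\tilde H)$, then $v$ has no neighbour in $D_1(\tilde H-v)\supseteq D_1^+(H-v)$. So $v\in D_0^+(H)$. ∎

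**Lemma 2 (stability).** *There is a deterministic set $U\subseteq[n]$ with $|U|\le n^{1/3}$ such that, for distinct unpinned $v,w$,*
$$\mathbb P\big(h_v(G)\ne h_v(G-w)\big)=o(1).$$

By symmetry, this probability does not depend on the choice of $v,w$.

*Proof.* Let $\pi_k$ be the probability that vertex $n$ has type $0$ in $G$ when $U=[k]$. By Lemma 1, $\pi_k$ is nondecreasing in $k$. So some $0\le k\le n^{1/3}$ satisfies $\pi_{k+1}-\pi_k\le n^{-1/3}$. Take $U=[k]$. By symmetry,
$$\mathbb P(h_v(G)=0)=\pi_k,\qquad \mathbb P(h_v^+(G)=0)=\pi_{k+1}=\pi_k+o(1).$$

Let $I$ count the isolated vertices of $G$ outside $U\cup\{v\}$. We have $\mathbb EI\sim n\mathrm e^{-c}$ and $\operatorname{Var}I=O(n)$, so $I/\mathbb EI\to1$ in $L^1$. An isolated vertex does not affect the types of the others. Hence, by symmetry again,
$$\mathbb P(h_v(G-w)=0)=\mathbb P(h_v(G)=0\mid w\text{ isolated})=\frac{\mathbb E[I\,\mathbf 1_{h_v(G)=0}]}{\mathbb EI}=\pi_k+o(1).$$

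For both $\tilde G=G$ and $\tilde G=G-w$, Lemma 1 now gives
$$\mathbb P\big(h_v(\tilde G)\ne h_v^+(G)\big)=\mathbb P(h_v^+(G)=0)-\mathbb P(h_v(\tilde G)=0)=o(1).\qquad ∎$$

Fix this $U$ from now on. Summing over $v$ shows that, for unpinned $w$,
$$\mathbb E\,|D_i(G)\,\triangle\, D_i(G-w)|=o(n). \tag{5}$$

## 3. The frequencies of the types

Fix $t\in[0,1]$. Form $G'$ from $G$ as follows: independently for each pair of vertices, keep its status with probability $t$, and otherwise resample it. Then $G'$ has the same law as $G$. For $i,j\in\{0,1\}$ put
$$X_i=\frac{|D_i(G)|}n,\qquad X_j'=\frac{|D_j(G')|}n,\qquad Q_{ij}=\frac{|D_i(G)\cap D_j(G')|}n .$$

**Lemma 3.** *We have $Q_{ij}-\exp\big(-c(X_{1-i}+X'_{1-j}-tQ_{1-i,1-j})\big)\to0$.*

*Proof.* Call the exponential $Y$ and put $R=Q_{ij}-Y$. Fix an unpinned vertex $v$. Define $\hat Y,\hat R$ in the same way from $(G-v,G'-v)$, still dividing by $n$. All these variables are bounded, and (5) gives $\hat Y-Y\to0$ and $\hat R-R\to0$.

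Let $J$ be the indicator of $v\in D_i(G)\cap D_j(G')$. By (4), $J=1$ exactly when $v$ has no $G$-edge to $D_{1-i}(G-v)$ and no $G'$-edge to $D_{1-j}(G'-v)$. A pair is an edge of a given one of the two graphs with probability $c/n$. It is an edge of at least one of them with probability $(2-t)c/n+O(n^{-2})$. Therefore
$$\mathbb E[J\mid G-v,G'-v]=\hat Y+O(1/n).$$
Using symmetry among the unpinned vertices in the first step,
$$\mathbb E[Q_{ij}R]=\mathbb E[JR]+o(1)=\mathbb E[J\hat R]+o(1)=\mathbb E[\hat Y\hat R]+o(1)=\mathbb E[YR]+o(1).$$
Thus $\mathbb ER^2\to0$. ∎

Taking $t=1$ and $i=j$ gives
$$X_1-\mathrm e^{-cX_0}\to0,\qquad X_0-\mathrm e^{-cX_1}\to0. \tag{6}$$
The limiting equations can have several solutions. We find the right one by bounding $\delta(G)$ from both sides.

**Lemma 4.** *We have $X_1\to x$ and $X_0\to y$.*

*Proof.* Put
$$\Phi(s)=s-\mathbb P(\operatorname{Poisson}(cs)\ge2)=s-1+(1+cs)\mathrm e^{-cs}.$$

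*Step 1: $\mathbb E\delta(G)/n\le\mathbb E\Phi(X_1)+o(1)$.*

Let $A$ be the set of vertices $v$ such that $h_v(G)=-1$ and $h_v(G-u)=-1$ for every neighbour $u$ of $v$. Take a matching attaining $\delta(G)$. It covers each $v\in A$, since otherwise $\delta(G-v)\le\delta(G)$. If $u$ is the partner of $v$, then
$$\delta(G)=\delta(G-u-v)=\delta(G-u)+1,$$
so $u\in D_1(G)$. Every uncovered unpinned vertex also lies in $D_1(G)$, because deleting it lowers $\delta$. Hence
$$\delta(G)+|A|\le|D_1(G)|. \tag{7}$$

By (4), a given unpinned vertex $v$ belongs to $A$ if the following three conditions hold:

1. $v$ has at least two neighbours in $D_1(G-v)$;
2. $v$ has no pinned neighbour;
3. $h_w(G-v-u)=h_w(G-v)$ for all distinct unpinned neighbours $u,w$ of $v$.

The edges at $v$ are independent of $G-v$. So, by (5), the first condition has probability $\mathbb E[X_1-\Phi(X_1)]+o(1)$. The second fails with probability at most $p|U|=o(1)$. By a union bound over $u,w$, the third fails with probability at most
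$$n^2p^2\;\mathbb P\big(h_w(G-u)\ne h_w(G)\mid v\text{ isolated}\big).$$
This is $o(1)$ by Lemma 2, since $\mathbb P(v\text{ isolated})\to\mathrm e^{-c}>0$. Taking expectations in (7) completes Step 1.

*Step 2: $\mathbb E\delta(G)/n\ge\Phi(x)-o(1)$.*

This is the easy half of the Karp–Sipser law of large numbers, and we include a proof. For any vertex set $S$, let $N(S)$ be the set of vertices with a neighbour in $S$. A matching covers at most $|N(S)|$ vertices of $S$, so
$$\delta(G)\ge|S|-|N(S)|-|U|.$$

Put $S_0(H)=\emptyset$. Let $v\in S_{r+1}(H)$ if every neighbour $u$ of $v$ has a neighbour in $S_r(H-v-u)$. These sets increase with $r$, and whether $v\in S_r(H)$ depends only on the ball of radius $2r$ around $v$.

Let $T$ be a Poisson$(c)$ Galton–Watson tree with root $o$, and put $x_r=\mathbb P(o\in S_r(T))$. Then $x_0=0$ and $x_{r+1}=f(x_r)$, so $x_r\uparrow x$. Suppose a child $u$ of $o$ lies in $S_r(T)$. Then $u\in S_r(T-o)$. The definition, applied to the neighbour $o$ of $u$, also gives a second child of $o$ in $S_{r-1}(T-o)\subseteq S_r(T-o)$. The number of children of $o$ in $S_r(T-o)$ is Poisson$(cx_r)$, so
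$$\mathbb P\big(o\in N(S_r(T))\big)\le\mathbb P(\operatorname{Poisson}(cx_r)\ge2).$$
Taking $S=S_r(G)$ and using local convergence, we get $\liminf\mathbb E\delta(G)/n\ge\Phi(x_r)$. Now let $r\to\infty$.

*Step 3: conclusion.*

Let $\xi$ be a subsequential limit in law of $X_1$. By (6) and $X_1\le X_0$, almost surely $f(\xi)=\xi\le\mathrm e^{-c\xi}$. By Steps 1 and 2, $\mathbb E\Phi(\xi)\ge\Phi(x)$. To conclude that $\xi=x$, it suffices to show that $\Phi(s)<\Phi(x)$ whenever $s\ne x$ and $f(s)=s\le\mathrm e^{-cs}$.

Such an $s$ satisfies $x<s\le\mathrm e^{-cs}<y$, so $x,s,y$ are distinct zeros of $f(r)-r$. The second derivative of this function is $c^3\mathrm e^{-cr}f(r)(c\mathrm e^{-cr}-1)$, which has just one real zero, and that zero is simple. By Rolle's theorem, $f(r)-r$ has at most three zeros counted with multiplicity. Since it is positive on $[0,x)$, it is negative on $(x,s)$. Finally,
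$$\frac{d}{dr}\big(\Phi(r)+f(r)-r\big)=c^2\mathrm e^{-cr}\big(f(r)-r\big).$$
Integrating from $x$ to $s$ gives $\Phi(s)<\Phi(x)$. Thus $X_1\to x$, and (6) gives $X_0\to y$. ∎

**Lemma 5.** *For each $t$, the variable $\frac12(Q_{11}Q_{00}+Q_{10}Q_{01})$ converges to a constant $\rho(t)$. The function $\rho$ is continuous, $\rho(t)>x^2y^2$ for $t>0$, and $\frac c2\int_0^1\rho(t)\,dt=\sigma^2$.*

*Proof.* For $b\in\{x,y\}$ consider the system
$$\alpha=x\,\mathrm e^{c(t\beta-b)},\qquad \beta=b\,\mathrm e^{c(t\alpha-x)},\qquad 0\le\alpha\le x. \tag{8}$$
By Lemmas 3 and 4 and the bound $Q_{1j}\le X_1$, every subsequential limit in law of $(Q_{11},Q_{00})$ solves (8) with $b=y$. The same holds for $(Q_{10},Q_{01})$ with $b=x$.

Eliminate $\beta$ to write (8) as $\alpha=K_t(\alpha)$. For $\alpha\in[0,x]$ we have $\beta\le b$, so $K_t$ maps $[0,x]$ into itself. Unless $(t,\alpha)=(1,x)$ we have $\beta<b$, and then (1) gives
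$$K_t'(\alpha)=c^2t^2\beta K_t(\alpha)<c^2xy\le1.$$
So (8) has exactly one solution $(\alpha(t),\beta(t))$, which proves convergence. The solution is continuous on $[0,1]$ by uniqueness and compactness. It is smooth for $t<1$ by the implicit function theorem.

For either value of $b$ we have $\alpha\beta=x^2y^2\mathrm e^{ct(\alpha+\beta)}$, so $\rho(t)>x^2y^2$ for $t>0$. Differentiating (8) in $t$ gives $\alpha'=\alpha\,(ct\beta)'$ and $\beta'=\beta\,(ct\alpha)'$. Hence
$$(\alpha+\beta-ct\alpha\beta)'=c\alpha\beta .$$
The solution is $(x\mathrm e^{-cb},by)$ at $t=0$ and $(x,b)$ at $t=1$. Adding the cases $b=y$ and $b=x$,
$$2c\int_0^1\rho(t)\,dt=(x+y-cxy-x^2-y^2)+(2x-cx^2-2xy)=4\sigma^2.\qquad ∎$$

## 4. Normality

For a real function $F$ of graphs on $[n]$ and a pair $e$ of vertices, put $\nabla_eF(G)=F(G+e)-F(G-e)$. Here $G+e$ and $G-e$ denote $G$ with $e$ made present and absent. Write $\operatorname{av}_e$ for the average over all $\binom n2$ pairs.

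**Lemma 6.** *Let $F=F_n$ satisfy $|\nabla_eF|\le C$ for a constant $C$. Suppose that for each $t\in[0,1]$ the variable*
$$\Gamma_t=\operatorname{av}_e\nabla_eF(G)\,\nabla_eF(G')$$
*converges to a constant $\gamma(t)$. Then $W=(F(G)-\mathbb EF(G))/\sqrt n$ converges in law, and with all moments, to a centred Gaussian of variance $V=\frac c2\int_0^1\gamma(t)\,dt$.*

*Proof.* Any two functions $F_1,F_2$ satisfy the standard identity
$$\operatorname{Cov}(F_1(G),F_2(G))=p(1-p)\int_0^1\sum_e\mathbb E\big[\nabla_eF_1(G)\,\nabla_eF_2(G')\big]\,dt. \tag{9}$$
By bilinearity, it is enough to check this on the basis $\chi_B=\prod_{e\in B}(\mathbf 1_{e\in G}-p)$, where $B$ runs over sets of pairs. Both sides vanish unless $F_1=F_2=\chi_B$ with $B\neq\emptyset$. In that case both equal $(p(1-p))^{|B|}$, because $\operatorname{Cov}(\mathbf 1_{e\in G},\mathbf 1_{e\in G'})=tp(1-p)$ and $\int_0^1|B|t^{|B|-1}dt=1$.

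Let $\varphi(\lambda)=\mathbb E\mathrm e^{\lambda W}$, which is at least $1$ by Jensen's inequality. For $|\lambda|\le2$, Taylor's formula gives $\nabla_e\mathrm e^{\lambda W}=\mathrm e^{\lambda W}(\lambda\nabla_eW+O(1/n))$. So (9) yields
$$\varphi'(\lambda)=\operatorname{Cov}(\mathrm e^{\lambda W},W)=\frac{c\lambda}2\int_0^1\mathbb E[\mathrm e^{\lambda W}\Gamma_t]\,dt+O(n^{-1/2})\varphi(\lambda).$$
Since $\Gamma_t$ is bounded, $\varphi'/\varphi=O(1)$, and so $\varphi=O(1)$ on $[-2,2]$. For $|\lambda|\le1$, Cauchy–Schwarz and bounded convergence now give
$$\int_0^1\big|\mathbb E[\mathrm e^{\lambda W}(\Gamma_t-\gamma(t))]\big|\,dt\le\varphi(2\lambda)^{1/2}\int_0^1\|\Gamma_t-\gamma(t)\|_2\,dt=o(1).$$
Thus $\varphi'(\lambda)/\varphi(\lambda)=V\lambda+o(1)$ uniformly on $[-1,1]$, and $\varphi(\lambda)\to\mathrm e^{V\lambda^2/2}$ there. ∎

### Proof of the Theorem

**The binomial model.** Put $d_e=-\frac12\nabla_e\delta$, which takes values in $[0,1]$. Let $e=uv$ have unpinned ends. If $e\notin G$, then $\delta(G+e)=\min\{\delta(G),\delta(G-u-v)\}$, so
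$$2d_e(G)=\max\{0,\ h_u(G)+h_v(G-u)\}.$$
By Lemma 2, with probability $1-o(1)$ we therefore have
$$2d_e(G)=\max\{0,\ h_u(G)+h_v(G)\}=\mathbf 1_{u\in D_1(G)}\mathbf 1_{v\in D_0(G)}+\mathbf 1_{u\in D_0(G)}\mathbf 1_{v\in D_1(G)}.$$
The same holds for $G'$. Pairs meeting $U$ form a vanishing fraction of all pairs. So, up to errors tending to $0$ in probability,
$$\operatorname{av}_e d_e(G)=X_1X_0,\qquad \operatorname{av}_e d_e(G')=X_1'X_0',$$
$$\operatorname{av}_e d_e(G)d_e(G')=\tfrac12(Q_{11}Q_{00}+Q_{10}Q_{01}).$$
By Lemmas 4 and 5, these three averages tend to $xy$, $xy$ and $\rho(t)$.

Let $M$ be the number of edges. For real $a,b$, apply Lemma 6 to $F=a(-\delta/2-xyM)+bM$. Here $\nabla_eF=a(d_e-xy)+b$, so
$$\gamma(t)=a^2\big(\rho(t)-x^2y^2\big)+b^2,\qquad V=a^2\tau^2+b^2c/2.$$
Lemma 5 also shows that $\tau^2=\frac c2\int_0^1(\rho(t)-x^2y^2)\,dt>0$.

Put $L=\nu(G)-xyM$. By (2), $\nu(G)$ differs from $(n-\delta(G))/2$ by at most $n^{1/3}$. Hence, by Cramér–Wold,
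$$\Big(\frac{L-\mathbb EL}{\sqrt n},\ \frac{M-\mathbb EM}{\sqrt n}\Big)\xrightarrow{d}(Z,Z'), \tag{10}$$
with convergence of all moments, where $Z\sim\mathcal N(0,\tau^2)$ and $Z'\sim\mathcal N(0,c/2)$ are independent. Since $\nu(G)=L+xyM$ and $\tau^2+\frac c2x^2y^2=\sigma^2$, this proves the theorem for $G(n,c/n)$.

**A fixed number of edges.** Order all pairs uniformly at random, independently of $M$, and let $G_j$ consist of the first $j$ pairs. We may take $G=G_M$. The second model is $G_m$ with $m=\lfloor cn/2\rfloor=\mathbb EM+O(1)$. Put
$$W_j=\frac{\nu(G_j)-xyj-\mathbb EL}{\sqrt n}.$$
Then $W_m$ is independent of $M$, and $|W_M-W_m|\le|M-m|/\sqrt n$.

Fix $\varepsilon>0$ and a bounded $1$-Lipschitz function $\psi$. By (10), the event $\mathcal B=\{|M-m|\le\varepsilon\sqrt n\}$ has positive limiting probability, and $\mathbb E[\psi(W_M)\mid\mathcal B]\to\mathbb E\psi(Z)$. On the other hand, $\mathbb E\psi(W_m)=\mathbb E[\psi(W_m)\mid\mathcal B]$ is within $\varepsilon$ of $\mathbb E[\psi(W_M)\mid\mathcal B]$. As $\varepsilon$ is arbitrary, $W_m\xrightarrow{d}Z$.

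Finally, $|W_m|\le|W_M|+|M-m|/\sqrt n$, so $W_m$ has bounded fourth moment. Therefore $\mathbb EW_m\to0$ and $\operatorname{Var}\nu(G_m)/n=\operatorname{Var}W_m\to\tau^2$. This proves the theorem for the second model. ∎
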